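\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sp}{\mathbb{S}^{2n+1}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{\textbf{Remainder Terms for Sobolev-type Inequalities on the Heisenberg Group by Averaging}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Liu and Zhang on the \emph{stability} of the fractional Sobolev inequality on the Heisenberg group, for all $0<s<Q$. After normalizing the center of mass of a function, we multiply it by an \emph{extremizer} close to $1$, apply the Sobolev inequality to the product, and average over rotations of the extremizer. This gives the global quadratic remainder in one step, without a compactness theorem or a local stability estimate. The sharp constant and the extremizers of Frank and Lieb are obtained along the way, and the stability constant is explicit. Stability of the Hardy-Littlewood-Sobolev inequality follows by duality.
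\end{abstract}

\section{Introduction}
This note is about the remainder term in the conformally invariant Sobolev inequalities on the Heisenberg group $\Hn$. Liu and Zhang \cite{LZ} showed that it is comparable to the squared distance from the manifold of extremizers. Our aim is a simpler proof of their theorem.

On $\mathbb{R}^n$, the sharp fractional Sobolev inequality is due to Lieb \cite{Lie}. The question of its stability was raised by Brezis and Lieb \cite{BL}, and answered by Bianchi and Egnell \cite{BE} for the gradient and by Chen, Frank and Weth \cite{CFW} for all orders. Their method has three parts: the classification of extremizers, a second order expansion near them, and a compactness theorem which brings every extremizing sequence into the range of that expansion. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, and then Chen, Lu and Tang \cite{CLT}, obtained explicit constants by refining the second part and replacing the third with rearrangement flows.

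On $\Hn$, the extremizers were found by Jerison and Lee \cite{JL} for $s=2$ and by Frank and Lieb \cite{FL} for all $s$. Shorter proofs of the sharp inequality were given by Hang and Wang \cite{HW}, through subcritical extremizers, and by Yan \cite{Yan}, through concentration compactness and a commutator identity. Stability was proved by Loiudice \cite{Loi} for $s=2$ and in \cite{LZ} for all $s$, in both cases by the three-part method. For $s=2$, Chen, Lu, Tang and Wang \cite{CLTW} replaced compactness with the convergence of the CR Yamabe flow, and found the optimal dependence of the constant on the dimension.

The proof below uses none of the three parts. It starts from the Folland-Stein embedding with an unspecified constant, conformal invariance, and the eigenvalues of the operator. We work on the sphere and move $f$ conformally so that $|f|^q$ has center of mass zero. Let $v$ be $f$ minus its mean, and let $h$ be the normalized conformal factor with parameter $r\omega$, where $|\omega|=1$. On average over $\omega$, passing from $f$ to $hf$ lowers the energy by at least a multiple of $r^2\norm{v}^2$, while it lowers the squared $L^q$ norm by at most a multiple of $r^4\norm{v}^2$. Since $hf$ still satisfies the Sobolev inequality, one small value of $r$, the same for all $f$, gives a remainder of size $\norm{v}^2$. The small parameter is $r$, and $v$ may be large.

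The closest earlier argument is that of Frank and Lieb \cite{FL}. Following an idea of Hersch \cite{Her}, they normalize the center of mass of an extremizer and test its second variation with the coordinate functions. Our Lemma \ref{l-com} is the spectral estimate of that argument. We prove it by the computation of Yan \cite[Theorem 1.3]{Yan}, which builds on work of Case \cite{Cas}; a dual version with a uniform gap was noted in \cite{HW}. What we add is Proposition \ref{p-main}, where an infinitesimal variation of an extremizer is replaced with a finite variation of an arbitrary function. The conformal factor is the right multiplier because nothing is lost when $f$ is constant, so that every error term carries the factor $\norm{v}^2$. For the Hardy-Littlewood-Sobolev inequality we use Carlen's duality idea \cite{Car}, as was done for $s=2$ in \cite{CLTW}. The other topics of \cite{LZ}, namely the comparison of dual remainder terms and the statements listed there for other groups, are not treated here.

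\section{Fractional Sobolev and Hardy-Littlewood-Sobolev Inequalities}
We keep the notation of \cite{LZ} and refer to \cite{BFM,FL} for the standard background in this section. Functions are real-valued unless we say otherwise, and $|\cdot|_q$ is the $L^q$ norm. Throughout, $n\ge1$, $Q=2n+2$, $0<s<Q$, and
\[
N=n+1,\quad a=\frac{Q-s}{4},\quad b=\frac{Q+s}{4},\quad q=\frac{2Q}{Q-s}=\frac Na,\quad p=q'=\frac{2Q}{Q+s}.
\]
Note that $a+b=N$, $b>1$ and $q-2=(b-a)/a>0$.

\emph{The Heisenberg Group and the Sphere.}
The group $\Hn$ is $\mathbb{C}^n\times\mathbb{R}$ with product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\overline{z'})$ and dilations $\delta(z,t)=(\delta z,\delta^2t)$. The Cayley transform
\[
\mathcal{C}(z,t)=\Big(\frac{2z}{1+|z|^2-it},\frac{1-|z|^2+it}{1+|z|^2-it}\Big),\qquad |J_{\mathcal C}|=2^{Q-1}\big((1+|z|^2)^2+t^2\big)^{-Q/2},
\]
maps it onto the unit sphere $\Sp\subset\mathbb{C}^N$ with one point removed. For $\xi\in\mathbb{C}^N$ with $|\xi|<1$, put $\sigma=\sqrt{1-|\xi|^2}$ and
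\begin{equation}\label{tau}
\tau_\xi(\zeta)=\xi-\frac{\sigma}{1-\zeta\cdot\bar\xi}\Big(\zeta-\frac{\zeta\cdot\bar\xi}{1+\sigma}\,\xi\Big),\qquad
h_\xi(\zeta)=\Big(\frac{1-|\xi|^2}{|1-\zeta\cdot\bar\xi|^2}\Big)^{a}.
\end{equation}
The map $\tau_\xi$ is the usual involutive automorphism of the unit ball which exchanges $0$ and $\xi$. It restricts to a conformal involution of $\Sp$ whose Jacobian is the invariant Poisson kernel $h_\xi^q$; see \cite[Sections 2.2 and 3.3]{Rud}.

\emph{Fractional Sobolev Inequality.}
Let $\mathcal{H}_{j,k}$ be the space of harmonic polynomials on $\mathbb{C}^N$ of bidegree $(j,k)$, so that $L^2(\Sp;\mathbb{C})=\bigoplus_{j,k\ge0}\mathcal{H}_{j,k}$. The intertwining operator $\mathcal{A}_s$ acts on $\mathcal{H}_{j,k}$ as multiplication by
\begin{equation}\label{eig}
\lambda_{j,k}=2^{s/Q}\,\frac{\Gamma(j+b)\Gamma(k+b)}{\Gamma(j+a)\Gamma(k+a)} .
\end{equation}
The space $H^*$ is the completion of the polynomials for the inner product $\ip{f,g}_*=\int\bar f\mathcal{A}_sg$. We use two classical facts about it.
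\begin{itemize}
\item[(I)] \emph{Invariance} \cite{BFM}. For every conformal transformation $\tau$ of $\Sp$, the map $f\mapsto\tau(f)=|J_\tau|^{1/q}f\circ\tau$ preserves $\ip{\cdot,\cdot}_*$ and $|\cdot|_q$.
\item[(II)] \emph{Embedding} \cite{FS,Fol}. There is a finite $K$ such that $|f|_q\le K\norm{f}_*$ for all $f\in H^*$.
\end{itemize}
The sharp fractional Sobolev (FS) inequality of \cite{FL}, which we shall not assume, is $\norm{f}_*^2\ge C|f|_q^2$. Its constant and its set of extremizers are
\[
C=\lambda_{0,0}|\Sp|^{s/Q}=\Big(\frac{4\pi^{Q/2}}{n!}\Big)^{s/Q}\frac{\Gamma^2(b)}{\Gamma^2(a)},\qquad
\M_*=\{c\,h_\xi:\ c\in\mathbb{R}\setminus\{0\},\ |\xi|<1\}.
\]
For us these formulas are the definitions of $C$ and $\M_*$.

On the group, $H^{s/2}$ is the Sobolev space with norm $\norm{f}_{s/2}^2=\int f\mathcal{L}_sf$, where $\mathcal{L}_s$ is the conformally invariant fractional sublaplacian. The map $f\mapsto|J_{\mathcal C}|^{1/q}f\circ\mathcal{C}$ is an isometry of $H^*$ onto $H^{s/2}$ and preserves $|\cdot|_q$. It takes $\M_*$ onto the set $\M$ of nonzero multiples of left translates and dilates of $|J_{\mathcal C}|^{1/q}$. We write $d$ for the distance in either Sobolev norm. The following is \cite[Theorem 2.1]{LZ}.

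\begin{thm}\label{t-fs}\emph{(Stability for FS)}
For every $0<s<Q$ there is $\alpha=\alpha(Q,s)>0$ such that
\begin{align}
d^2(f,\M)\ge\norm{f}_{s/2}^2-C|f|_q^2\ge\alpha\,d^2(f,\M),&\qquad f\in H^{s/2},\label{fs-g}\\
d^2(f,\M_*)\ge\norm{f}_*^2-C|f|_q^2\ge\alpha\,d^2(f,\M_*),&\qquad f\in H^*.\label{fs-s}
\end{align}
In each line the first inequality is strict whenever the distance is positive.
\end{thm}

The value $\alpha=s^2(Q-s)^4/(4800\,Q^{10})$ is admissible; see Remark \ref{r-const}. We make no attempt to optimize it.

\emph{Hardy-Littlewood-Sobolev Inequality.}
The norms dual to those above are given by $\norm{g}_{-*}^2=\int g\mathcal{A}_s^{-1}g$ and $\norm{g}_{-s/2}^2=\int g\mathcal{L}_s^{-1}g$. The kernels of the two inverse operators are multiples of $|1-\zeta\cdot\bar\eta|^{(s-Q)/2}$ and $|u^{-1}v|^{s-Q}$, where $|(z,t)|^4=|z|^4+t^2$. Thus the dual of the FS inequality is the Hardy-Littlewood-Sobolev (HLS) inequality $\norm{g}_{-*}^2\le C^{-1}|g|_p^2$. Let
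\[
\M_{-*}=\{c\,h_\xi^{q-1}:\ c\in\mathbb{R}\setminus\{0\},\ |\xi|<1\}.
\]
The map $g\mapsto|J_{\mathcal C}|^{1/p}g\circ\mathcal{C}$ preserves the $L^p$ norm and the dual norm, and $\M_-$ denotes the image of $\M_{-*}$ under it. With $d_p$ the distance in $L^p$, the following is \cite[Theorem 2.2]{LZ}.

\begin{thm}\label{t-hls}\emph{(Stability for HLS)}
For every $0<s<Q$ there are $\alpha_0,\alpha_1>0$, depending only on $Q$ and $s$, such that every nonzero $g\in L^p(\Sp)$ satisfies
\begin{equation}\label{hls}
\alpha_1\frac{d_p(g,\M_{-*})}{|g|_p}\ \ge\ C^{-1}-\frac{\norm{g}_{-*}^2}{|g|_p^2}\ \ge\ \alpha_0\frac{d_p^2(g,\M_{-*})}{|g|_p^2}.
\end{equation}
The same holds on $\Hn$ with $\norm{\cdot}_{-s/2}$ and $\M_-$.
\end{thm}

\section{Proof of Main Results}
By the Cayley transform it is enough to work on the sphere. From now on $\int$ and $\norm{\cdot}_q$ refer to the rotation invariant \emph{probability} measure, and
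\[
A=\lambda_{0,0}^{-1}\mathcal{A}_s,\qquad \ip{f,g}=\int\bar fAg,\qquad\norm{f}^2=\ip{f,f},\qquad d(f)=\inf_{c\in\mathbb{R},\,|\xi|<1}\norm{f-ch_\xi}.
\]
In particular $\ip{1,f}=\int f$. After division by $\lambda_{0,0}|\Sp|$, inequality \eqref{fs-s} reads
\begin{equation}\label{goal}
d(f)^2\ge\norm{f}^2-\norm{f}_q^2\ge\alpha\,d(f)^2 .
\end{equation}
Since $\tau_\xi$ is an involution, $h_\xi\circ\tau_\xi=1/h_\xi$, and the action of $\tau_\xi$ exchanges $1$ and $h_\xi$. By (I) and a change of variables,
\begin{equation}\label{h}
\norm{h_\xi}=\norm{h_\xi}_q=1,\qquad \ip{h_\xi,f}=\int h_\xi\,(f\circ\tau_\xi)=\int h_\xi^{q-1}f .
\end{equation}

\subsection{Proof of FS Stability}
We begin with the effect of the coordinate functions on the energy.

\begin{lem}\label{l-com}\emph{(Multiplication by coordinates)}
For every complex-valued $v\in H^*$,
\[
\sum_{l=1}^N\norm{\zeta_lv}^2\le(q-1)\norm{v}^2-\frac{q-2}{N}\,\Big\lVert v-\int v\Big\rVert^2 .
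\]
\end{lem}
\begin{proof}
By density we may assume that $v$ is a polynomial. For $Y\in\mathcal{H}_{j,k}$ put $Y_l=(j+k+n)^{-1}\partial Y/\partial\bar\zeta_l$, which lies in $\mathcal{H}_{j,k-1}$ and is zero if $k=0$. The operator $\sum_i\partial^2/\partial\zeta_i\partial\bar\zeta_i$ sends both $\zeta_lY$ and $|\zeta|^2Y_l$ to $\partial Y/\partial\bar\zeta_l$. Hence, on the sphere, $\zeta_lY$ is the sum of $Y_l$ and an element of $\mathcal{H}_{j+1,k}$. Also $\sum_l|\zeta_l|^2=1$, and $\sum_l\bar\zeta_lY_l=kY/(j+k+n)$ by Euler's identity. So \eqref{eig} gives
\begin{align*}
\sum_l\bar\zeta_lA(\zeta_lY)
&=\Big(\frac{j+n}{j+k+n}\cdot\frac{j+b}{j+a}+\frac{k}{j+k+n}\cdot\frac{k+a-1}{k+b-1}\Big)AY\\
&=\Big(1+\frac{b-a}{j+k+n}\Big(\frac{j+n}{j+a}-\frac{k}{k+b-1}\Big)\Big)AY\\
&=\big(1+(q-2)\theta_{j,k}\big)AY,\qquad\qquad \theta_{j,k}=\frac{a}{j+a}\cdot\frac{b-1}{k+b-1},
\end{align*}
where the last step uses $n=a+b-1$. If $v=\sum v_{j,k}$ with $v_{j,k}\in\mathcal{H}_{j,k}$, it follows that
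\[
\sum_l\norm{\zeta_lv}^2=\sum_{j,k}\big(1+(q-2)\theta_{j,k}\big)\norm{v_{j,k}}^2 .
\]
Here $\theta_{0,0}=1$, and all other $\theta_{j,k}$ are at most $\max\{1-\frac1{a+1},1-\frac1b\}\le1-\frac1N$.
\end{proof}

Call $f$ \emph{balanced} if $\int\zeta\,|f|^q=0$ in $\mathbb{C}^N$, and let
\[
S=\inf_{0\ne f\in H^*}\norm{f}^2/\norm{f}_q^2 .
\]
At this point we know only that $0<S\le1$, by (II) and the choice $f=1$. The next proposition is the core of the proof.

\begin{pro}\label{p-main}\emph{(Stability for balanced functions)}
There is $\alpha=\alpha(Q,s)\in(0,1]$ such that every balanced $f\in H^*$ satisfies
\[
\norm{f}^2-S\norm{f}_q^2\ge\alpha\,\Big\lVert f-\int f\Big\rVert^2 .
\]
\end{pro}
\begin{proof}
Assume $\norm{f}_q=1$ and write $f=m+v$ with $m=\int f$. Then $|m|\le1$ and $\norm{f}^2=m^2+\norm{v}^2$. For $\omega\in\Sp$ and $0<r\le1/(2\sqrt q)$ put
\begin{equation}\label{def-h}
w=\zeta\cdot\bar\omega,\qquad h=h_{r\omega}=(1-r^2)^a(1-rw)^{-a}(1-r\bar w)^{-a}.
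\end{equation}
Let $\mathbb{E}$ denote the mean over $\omega\in\Sp$. For every $\zeta\in\Sp$ we have
\begin{equation}\label{mom}
\E\omega_l=\E\omega_i\omega_l=0,\qquad\E\omega_i\bar\omega_l=\delta_{il}/N,\qquad\E h(\zeta)^q=1 .
\end{equation}
The last identity follows from \eqref{h}, because $h_{r\omega}(\zeta)=h_{r\zeta}(\omega)$. All constants below, including those in $O(\cdot)$, depend only on $Q$ and $s$.

\emph{Step 1: the energy of $hf$.} By \eqref{h} and \eqref{mom}, $\norm{h}=1$ and $\E\ip{h,hv}=\E\int h^qv=\int v=0$. Therefore
\[
\E\norm{hf}^2=m^2+\E\norm{hv}^2 .
\]
By Lemma \ref{l-com} and the Cauchy-Schwarz inequality, multiplication by $w=\sum_l\bar\omega_l\zeta_l$ has norm at most $\sqrt q$ on complex-valued $H^*$. So does multiplication by $\bar w$, since conjugation preserves $\norm{\cdot}$. The binomial series in \eqref{def-h} thus converge in operator norm, uniformly in $\omega$. In that norm $h=1+ru_1+r^2u_2+O(r^3)$, where
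\[
u_1=a(w+\bar w),\qquad u_2=a^2|w|^2-a+\tfrac12a(a+1)(w^2+\bar w^2).
\]
Since $v$ is real, \eqref{mom} gives
\[
\E u_1=0,\qquad\E u_2=\frac{a^2}{N}-a=-\frac{a^2}{N}(q-1),\qquad\E\norm{u_1v}^2=\frac{2a^2}{N}\sum_l\norm{\zeta_lv}^2 .
\]
Consequently
\[
\E\norm{hv}^2=\norm{v}^2+\frac{2a^2r^2}{N}\Big(\sum_l\norm{\zeta_lv}^2-(q-1)\norm{v}^2\Big)+O(r^3)\norm{v}^2 .
\]
We apply Lemma \ref{l-com}, recalling that $\int v=0$. With $\kappa=2(q-2)/q^2>0$, we obtain
\begin{equation}\label{energy}
\E\norm{hf}^2\le\norm{f}^2-(\kappa r^2-K_1r^3)\norm{v}^2 .
\end{equation}

\emph{Step 2: the $L^q$ norm of $hf$.} Let $X=\int h^q|f|^q-1$. Then $X>-1$, and $\E X=0$ by \eqref{mom}. Write
\[
h^q=(1-r^2)^N|1-rw|^{-2N}=1+Nr(w+\bar w)+R,\qquad\sup|R|=O(r^2).
\]
We have $\int R=0$, because $\int h^q=1$ and $\int w=0$. We also have $\int w|f|^q=0$, because $f$ is balanced. Hence
\[
X=\int R\,|f|^q=\int R\,\big(|f|^q-|m|^q\big).
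\]
The mean value theorem and H\"older's inequality now give
\begin{equation}\label{X}
|X|\le q\sup|R|\int\big(|f|^{q-1}+|m|^{q-1}\big)|v|\le2q\sup|R|\;\norm{v}_q .
\end{equation}
Multiplying Bernoulli's inequality $(1+X)^{2/q-1}\ge1-(1-\frac2q)X$ by $1+X$, we get $(1+X)^{2/q}\ge1+\frac2qX-X^2$. Thus
\begin{equation}\label{mass}
\E\norm{hf}_q^2=\E(1+X)^{2/q}\ge1-\E X^2\ge1-K_2r^4\norm{v}_q^2 .
\end{equation}

\emph{Step 3: comparison.} By the definition of $S$, we have $S\,\E\norm{hf}_q^2\le\E\norm{hf}^2$ and $S\norm{v}_q^2\le\norm{v}^2$. Together with \eqref{energy} and \eqref{mass}, this gives
\[
\norm{f}^2-S\ge(\kappa r^2-K_1r^3-K_2r^4)\norm{v}^2 .
\]
It remains to fix $r=r(Q,s)$ so small that the coefficient lies in $(0,1]$.
\end{proof}

To pass to general functions we use the normalization of \cite{Her} and \cite[Lemma B.1]{FL}, whose proof we recall.

\begin{lem}\label{l-bal}\emph{(Center of mass)}
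For every $f\in L^q$ there is $|\xi|<1$ such that $\tau_\xi(f)$ is balanced.
\end{lem}
\begin{proof}
Assume $\norm{f}_q=1$ and let $F(\xi)=\int\zeta\,|\tau_\xi(f)|^q=\int\tau_\xi(\zeta)|f(\zeta)|^q$. If $\xi\to\omega\in\Sp$, then \eqref{tau} shows that $\tau_\xi(\zeta)\to\omega$ for every $\zeta\ne\omega$. By dominated convergence, $F$ extends to a continuous map of the closed unit ball which is the identity on the boundary. Such a map has a zero, by Brouwer's theorem.
\end{proof}

\emph{Proof of Theorem \ref{t-fs}.}
We first show that $S=1$. By Lemma \ref{l-bal} and (I), there are balanced $f_i$ with $\norm{f_i}_q=1$ and $\norm{f_i}^2\to S$. By Proposition \ref{p-main}, $f_i-\int f_i$ tends to zero in $H^*$, and hence in $L^q$. So $\norm{f_i}\ge|\int f_i|\to1$, and $S=1$.

Now let $f\in H^*$. Choose $\xi$ such that $\tau_\xi(f)$ is balanced, and let $m=\int\tau_\xi(f)$. By (I) and Proposition \ref{p-main},
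\[
\norm{f}^2-\norm{f}_q^2\ge\alpha\norm{\tau_\xi(f)-m}^2=\alpha\norm{f-mh_\xi}^2\ge\alpha\,d(f)^2 .
\]
This is the lower bound in \eqref{goal}.

For the upper bound, we minimize over $c$ in the definition of $d(f)$ and use \eqref{h}:
\begin{equation}\label{dist}
d(f)^2=\norm{f}^2-\sup_{|\xi|<1}G(\xi)^2,\qquad G(\xi)=\int h_\xi^{q-1}f .
\end{equation}
Since $\norm{h_\xi^{q-1}}_p=1$, H\"older's inequality gives $|G|\le\norm{f}_q$, which proves the bound.

For strictness, note that $G$ is continuous and tends to $0$ as $\xi\to\omega\in\Sp$. Indeed, $h_\xi\to0$ uniformly outside any neighborhood $U$ of $\omega$, while $U$ contributes at most $\norm{f\chi_U}_q$. So the supremum in \eqref{dist} is attained at some $\xi$. If the upper bound is an equality, then so is H\"older's inequality for this $\xi$. In that case $f$ is a multiple of $h_\xi$, and $d(f)=0$. \qed

\begin{rem}\label{r-const}\emph{(An explicit constant)}
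The two error terms in Proposition \ref{p-main} are easy to bound. Write $(1-r^2)^a=(1-r)^a(1+r)^a$, so that $h$ is a product of four binomial series in $r$. The coefficients of each are bounded in operator norm by those of $(1-\sqrt q\,r)^{-a}$. Since $8a<2Q$, the coefficients of $\E\norm{hv}^2$ are bounded by those of $(1-\sqrt q\,r)^{-2Q}\norm{v}^2$, so the $k$th is at most $(2Q\sqrt q)^k\norm{v}^2$ in modulus. The odd ones vanish, by the symmetry $\omega\mapsto-\omega$. In the same way, the $k$th coefficient of $h^q$ is bounded pointwise by $(2Q)^k$.

Suppose $2Q\sqrt q\,r\le\frac12$. Summing geometric series, we may replace $K_1r^3$ in \eqref{energy} with $22q^2Q^4r^4$, and we have $\sup|R|\le8Q^2r^2$. By \eqref{X} we may take $K_2=256q^2Q^4$. The coefficient in Step 3 is then at least $\kappa r^2-300q^2Q^4r^4$. The choice $r^2=(q-2)/(300q^4Q^4)$ is allowed, and gives
\[
\alpha=\frac{(q-2)^2}{300\,q^6Q^4}=\frac{s^2(Q-s)^4}{4800\,Q^{10}} .
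\]
\end{rem}

\subsection{Proof of HLS Stability}
The only further tool is the $2$-uniform convexity of $L^p$ for $1<p\le2$ \cite{BCL}:
\begin{equation}\label{bcl}
\Big\lVert\frac{g+k}{2}\Big\rVert_p^2+(p-1)\Big\lVert\frac{g-k}{2}\Big\rVert_p^2\le\frac{\norm{g}_p^2+\norm{k}_p^2}{2},\qquad g,k\in L^p .
\end{equation}

\emph{Proof of Theorem \ref{t-hls}.}
Let $\norm{g}_-=\sup\{\int fg:\norm{f}=1\}$. The supremum is attained, by the Riesz representation theorem. Since $S=1$, we have $\norm{g}_-\le\norm{g}_p$, and by \eqref{h} equality holds on $\M_{-*}$. Assume $\norm{g}_p=1$, and put
\[
t=\norm{g}_-\le1,\qquad D=\inf_{k\in\M_{-*}}\norm{g-k}_p=d_p(g,\M_{-*})/|g|_p .
\]
The middle term of \eqref{hls} is then $C^{-1}(1-t^2)$.

For every $k\in\M_{-*}$,
\[
1-t=(\norm{g}_p-\norm{k}_p)+(\norm{k}_--\norm{g}_-)\le2\norm{g-k}_p .
\]
Hence $1-t^2\le4D$, which is the upper bound with $\alpha_1=4/C$.

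For the lower bound, choose $f$ with $\norm{f}=1$ and $\int fg=t$. Then $t\le\norm{f}_q\le1$, so \eqref{goal} gives $\alpha\,d(f)^2\le1-t^2$. As the supremum in \eqref{dist} is attained, there is $k=\pm h_\xi^{q-1}$ such that $t'=\int fk\ge0$ and $1-t'^2=d(f)^2$. By H\"older's inequality,
\[
\Big\lVert\frac{g+k}{2}\Big\rVert_p\ge\int f\,\frac{g+k}{2}\ge\min\{t,t'\}.
\]
Using \eqref{bcl}, $\norm{k}_p=1$ and $\alpha\le1$, we conclude that
\[
\frac{p-1}{4}D^2\le\max\{1-t^2,\,1-t'^2\}\le\frac{1-t^2}{\alpha}.
\]
This is the lower bound with $\alpha_0=(p-1)\alpha/(4C)$. \qed

\end{document}
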